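# Metric Entropy and the Gap between Testing and Estimation under Convex Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tests for a Gaussian mean that lies in an arbitrary compact convex set, when an adversary may replace a fraction $\epsilon$ of the samples. The null hypothesis may be a point or, as in tolerant testing, a ball of any radius. We bound the minimax separation from both sides by the local metric entropy of the set, which is the quantity that governs estimation. Neither bound can be improved as a function of the entropy, apart from logarithmic factors. If the entropy at scale $r$ is of order $r^{-p}$ with $p<2$, testing is polynomially easier than estimation for every convex set and every tolerance, until the contamination reaches the estimation rate. For $p\ge2$ the gap can vanish without any contamination. For clean data, in units of the noise level, a testing radius $\rho$ forces an estimation radius $O(\rho^2)$ and a tolerant testing radius $O(\rho^{3/2})$, and both exponents are optimal. The upper bound comes from adding a random decoy, drawn from a dilation of the constraint set, to the data. For clean data and $p<2$, a test that uses two convex projections attains the optimal worst-case rate. The lower bound extends to every norm and to convex families of distributions.

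## 1 Introduction

### Testing and Estimation

Detecting a signal often takes far fewer samples than estimating it. From $N$ samples of $\mathcal N(\mu,\sigma^2 I_d)$, the squared estimation error is of order $\sigma^2d/N$, while a signal of squared length $\sigma^2\sqrt d/N$ is already detectable. Similar gaps are known for many constraint sets, each through a separate calculation.

Li and Neykov (2023) treated quadratically convex orthosymmetric (QCO) constraints under adversarial contamination and found that the gap closes as the contamination grows. They asked about general convex constraints, about tolerant null hypotheses, and about the conditions under which the gap disappears. This paper addresses these three questions together.

### Tolerant Testing

A tolerant test must accept every mean within distance $\rho_0$ of a reference point and reject every mean at distance at least $\rho_0+\tau$ (Kania et al., 2025). This is the testing form of estimating the distance to the reference point. Both hypotheses are composite, so a statistic cannot be calibrated at a single null distribution.

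### Local Metric Entropy

Estimation has a general theory, in which the minimax rate is determined by metric entropy (Le Cam, 1973; Birgé, 1983; Yang and Barron, 1999; Neykov, 2023). Jia and Polyanskiy (2025) name an entropy description of testing as their long-term goal. They also show that convex sets with the same estimation rate can have different testing rates. The most that entropy can determine is therefore the range of possible testing rates. We determine that range.

### 1.1 Problem Formulation and Our Contributions

Let $K\subset\mathbb R^d$ be compact and convex, with diameter $D$. Let $\tilde X_1,\dots,\tilde X_N$ be independent $\mathcal N(\mu,\sigma^2I_d)$ vectors with $\mu\in K$. An adversary sees them and replaces at most $\epsilon N$ of them, possibly at random, where $0\le\epsilon\le1/4$. The statistician knows $K,\sigma,\epsilon$ and observes the result $X_1,\dots,X_N$.

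Two hypotheses are *distinguishable* if some test, possibly randomized, has error probability at most $1/10$ at every point of either hypothesis and against every adversary. For $\mu_0\in K$ and $\rho_0\ge0$, let $\tau(\mu_0,\rho_0)$ be the infimum of those $\tau>0$ for which

$$
H_0:\ \mu\in K,\ \|\mu-\mu_0\|\le\rho_0,\qquad H_1:\ \mu\in K,\ \|\mu-\mu_0\|\ge\rho_0+\tau \tag{1}
$$

are distinguishable. The testing radius and the tolerant testing radius are

$$
\rho_*=\sup_{\mu_0\in K}\tau(\mu_0,0),\qquad \tau_*=\sup_{\mu_0\in K,\ \rho_0\ge0}\tau(\mu_0,\rho_0).
$$

When $K=-K$, the radius $\rho_*$ is within a factor of two of the signal detection radius at the origin (Section 5.1). Put

$$
s=\frac{\sigma}{\sqrt N},\qquad \delta=s+\sigma\epsilon,\qquad \bar\delta=s+\sigma\epsilon\sqrt{\log(1/\epsilon)},
$$

with $\bar\delta=s$ when $\epsilon=0$. Let $H$ be the local entropy of $K$. Our main result is that, with universal constants,

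$$
\sup\Big\{r^2:\ r^2\le\delta s\sqrt{H(r)}\Big\}\ \lesssim\ \rho_*^2\ \le\ \tau_*^2\ \lesssim\ \inf_{r\ge\bar\delta}\Big\{rs\sqrt{H(r)}+r^2\Big\}. \tag{2}
$$

The left side is attained by ellipsoids and the right side by $\ell_q$ balls with $q<2$. For $\epsilon=0$, $\sigma=1$ and entropy of order $r^{-p}$, the squared radii are as follows.

| | easiest convex sets to test | hardest convex sets to test | estimation |
|---|---|---|---|
| $p<2$ | $N^{-4/(4+p)}$ | $N^{-(4-p)/4}$ | $N^{-2/(2+p)}$ |
| $p\ge2$ | $N^{-4/(4+p)}$ | $N^{-2/(2+p)}$ | $N^{-2/(2+p)}$ |

We also determine the largest possible cost of tolerance. For clean data, every convex set satisfies $\tau_*/s\lesssim 1+(\rho_*/s)^{3/2}$, and a random polytope attains this bound.

### 1.2 Related Literature

Testing rates for ellipsoids and $\ell_q$ bodies are classical (Baraud, 2002; Ingster and Suslina, 2003). Donoho and Nussbaum (1990) and Cai and Low (2005) studied estimation of $\|\mu\|^2$ over QCO sets and over $\ell_q$ and Besov bodies. Canonne et al. (2023) treated robust testing without constraints. Li and Neykov (2023, 2026) added constraints and expressed the rates through Kolmogorov widths. Addario-Berry et al. (2010) and Abdalla et al. (2026) gave geometric bounds for detecting general classes of signals against a point null.

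Gerber and Polyanskiy (2024) observed a quadratic relation between the sample complexities of testing and estimation in several models. The closest result to our lower bound is due to Jia and Polyanskiy (2025). They proved one direction of that relation for orthosymmetric convex sets, with a loss logarithmic in the dimension. Theorem 3.2 removes the orthosymmetry and the logarithm, and allows contamination. We are not aware of an earlier entropy upper bound for testing over general convex sets that improves on the estimation rate. Our polynomial-time test is related to the likelihood ratio test for cones analyzed by Wei et al. (2019).

Several ingredients have precedents:

- Passing to a concentrated part of a measure is a theme of Austin (2018).
- Coupling lower bounds for private and robust testing appear in Narayanan (2022) and Li and Neykov (2023).
- The decoy resembles dithering in quantization (Zamir and Feder, 1992).
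- Comparing entropies through a transport distance is in the spirit of Polyanskiy and Wu (2016).
- Lemma 3.7 adapts the subset arguments of Canonne et al. (2023) and Li and Neykov (2023) to arbitrary Lipschitz statistics.

### 1.3 Organization

Section 2 contains the definitions. Section 3 states the lower bounds, the upper bounds and their consequences. Section 4 extends the lower bound to other norms and models, and Section 5 discusses the results. Appendix A describes the two tests, Appendix B collects the tools, and Appendix C contains the proofs.

## 2 Preliminary

### 2.1 Notations and Definitions

We write $\|\cdot\|$ for the Euclidean norm, $B(x,r)$ for a closed Euclidean ball, and $B_q^m$ for the unit ball of $\ell_q$ in $\mathbb R^m$. The vectors $Z,Z'$ are independent and have the standard Gaussian law $\gamma$. The Wasserstein distances are $W_1$ and $W_2$, and $I(\cdot\,;\cdot)$ is mutual information. The constants $c,C$ and those hidden in $\lesssim$ and $\asymp$ are universal unless a subscript indicates otherwise. A set is *$r$-separated* if all its pairwise distances exceed $r$.

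**Definition 2.1 (Local entropy).** For $r>0$, let

$$
H(r)=H_K(r)=\log\max\big\{|S|:\ S\subset K\cap B(x,4r)\text{ is $r$-separated},\ x\in K\big\}.
$$

Shrinking $S$ toward $x$ shows that $H$ is nonincreasing. Also $H(r)=0$ for $r\ge D$, and a volume comparison gives $H\le d\log9$.

**Definition 2.2 (Critical scales).** Let

$$
\eta=\sup\{r:r^2\le s^2H(r)\},\qquad r_-=\sup\{r:r^2\le\delta s\sqrt{H(r)}\},
$$

$$
\Gamma(u)=\inf_{r\ge u}\big\{rs\sqrt{H(r)}+r^2\big\},\qquad \eta_*=\max\{\eta,\delta\}.
$$

When $D\ge\delta$, the minimax squared error of robust estimation over $K$ is of order $\eta_*^2$ (Neykov, 2023; Prasadan and Neykov, 2025). Those papers use a larger constant in place of $4$, which changes $\eta$ by at most a constant factor. We use this fact only to interpret $\eta_*$ as the estimation radius.

**Example 2.3 (QCO sets).** Suppose that $K$ is QCO and that its Kolmogorov $(k-1)$-width exceeds $r$. Li and Neykov (2023) show that $K$ contains all sign flips of some $\theta$ with $\|\theta\|=r$ and $\|\theta\|_\infty\le r/\sqrt k$. By Hoeffding's inequality, a random sign flip lies within distance $r$ of a given one with probability at most $e^{-k/8}$. Hence $H(r)\ge k/8$.

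## 3 Main Results

### 3.1 Lower Bounds

#### 3.1.1 Based on an Exponential Tilt

The uniform prior on a packing makes estimation hard, but it may be easy to detect. The next lemma reweights it so that it has small fluctuations in every direction and still has no large atom.

**Lemma 3.1.** Let $\theta_1,\dots,\theta_M$, with $M\ge2$, lie in a ball of radius $R$. There is a probability vector $\nu$, with barycenter $m=\sum_i\nu_i\theta_i$, such that $\max_i\nu_i\le M^{-1/2}$ and

$$
\sum_i\nu_i e^{\langle u,\theta_i-m\rangle}\le\exp\Big(\frac{2R^2\|u\|^2}{\log M}\Big)\qquad\text{for all }u\in\mathbb R^d.
$$

By convexity the barycenter lies in $K$, so it can serve as the null hypothesis.

**Theorem 3.2 (Lower bound for every convex set).** We have

$$
\rho_*\ge\max\Big\{\frac{r_-}{52},\ \min\Big(D,\frac{\delta}{10}\Big)\Big\}.
$$

By Example 2.3, this contains the three Euclidean lower bounds of Li and Neykov (2023). Their upper bound then shows that Theorem 3.2 is tight for QCO sets, up to factors logarithmic in $1/\epsilon$.

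#### 3.1.2 Based on Sparse Priors

For a given entropy function, some convex sets are much harder to test than Theorem 3.2 indicates.

**Theorem 3.3 (Hardest sets with a given entropy).** Suppose $D\ge\delta$, and let $\Gamma=\Gamma(\delta)$. There is a compact convex set $K'$, in some dimension, such that $H_{K'}(r)\le H_K(r)$ for all $r$ and

$$
\rho_*^2(K')\gtrsim\frac{\Gamma}{\sqrt{\log(e\Gamma/\delta^2)}}.
$$

For polynomial entropies the logarithm can be removed (Theorem 3.9).

### 3.2 Upper Bounds

#### 3.2.1 Theoretical Algorithm

**Theorem 3.4 (Upper bound for every convex set).** We have $\tau_*^2\lesssim\Gamma(\bar\delta)$.

The proof has three steps, which we state at unit noise level. Let $L$ be compact and convex with $0\in L$. For $t\ge0$, define

$$
\mathcal I(t)=\sup_V I(V;V+Z),\qquad \mathcal R(t)=\sup_V\mathbb E\big\|V-\mathbb E[V\mid V+Z]\big\|^2,
$$

where $V$ ranges over random vectors in $tL$ that are independent of $Z$.

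Half the energy $\mathbb E\|V\|^2$ of a signal is the sum of two terms: the mutual information, and the divergence of the observation from pure noise. The divergence is stable under small transport of the observation. The mutual information is not. We therefore add an independent decoy that nearly attains $\mathcal I(t-1)$. Whatever the signal in $L$, the mutual information is then confined, up to an arbitrarily small error, between $\mathcal I(t-1)$ and $\mathcal I(t)$.

**Lemma 3.5 (Core lemma).** Let $\pi_0,\pi_1$ be priors on $L$, and let $n_j^2=\int\|\theta\|^2d\pi_j$. For every $t\ge2$,

$$
\frac{n_1^2-n_0^2}{2}\le\frac{\mathcal R(t)}{t-1}+\Big(n_1+\sqrt{\mathcal R(t)}\Big)\,W_2(\pi_0*\gamma,\pi_1*\gamma).
$$

Priors with very different energies thus produce observations that are far apart in $W_2$. Duality turns this into a single statistic.

**Lemma 3.6.** Let $A,B$ be nonempty compact sets. Suppose that $W_2(\pi_0*\gamma,\pi_1*\gamma)\ge w$ for all priors $\pi_0$ on $A$ and $\pi_1$ on $B$. Then there is a $1$-Lipschitz function $G$ such that $g(\theta)=\mathbb EG(\theta+Z)$ satisfies

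$$
\min_Bg-\max_Ag\ge(w-3)/2.
$$

The last step handles the adversary.

**Lemma 3.7.** Let $G$ be $1$-Lipschitz, let $g(\theta)=\mathbb EG(\theta+Z)$, and fix $\mu_0$. There is a statistic $\hat g(X_1,\dots,X_N)$ such that, for every $\mu$ and every adversary, with probability at least $9/10$,

$$
\Big|\hat g-g\Big(\frac{\mu-\mu_0}{\sqrt2\,s}\Big)\Big|\le C\,\frac{\bar\delta}{s}.
$$

#### 3.2.2 Polynomial-Time Algorithm

For clean data, dilating the constraint also gives an explicit procedure. Define the local Gaussian width

$$
w(r)=\mathbb E\max\{\langle v,Z\rangle:\ v\in K-K,\ \|v\|\le r\}.
$$

**Theorem 3.8 (Polynomial upper bound).** Let $\epsilon=0$. The statistic $\hat Q$ of Appendix A.2 uses two projections onto a dilation of $K-K$. For all $\mu,\mu_0\in K$ it satisfies

$$
\mathbb E\big|\hat Q-\|\mu-\mu_0\|^2\big|\le8\big(s\,w(s)+s^2\big)+2s\|\mu-\mu_0\|.
$$

Thresholding $\hat Q$ solves (1) whenever $\tau^2\ge C(s\,w(s)+s^2)$. If $H(r)\le r^{-p}$ for all $r$, with $p<2$, then $s\,w(s)\lesssim_p s^{2-p/2}$.

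The procedure runs in polynomial time whenever convex optimization over $K$ does. The width is evaluated at the noise level $s$, which is usually much smaller than the estimation error.

### 3.3 Main Results

Theorems 3.2 and 3.4 together prove (2). We now draw three consequences.

Let $\mathcal K_p$ be the class of compact convex sets, of any dimension, with $H(r)\le r^{-p}$ for all $r>0$. Put

$$
\Psi_p(u)=\begin{cases}s\,u^{1-p/2}+u^2,&0<p<2,\\[2pt] s^{4/(2+p)}+u^2,&p\ge2.\end{cases}
$$

**Theorem 3.9 (Worst-case rate under an entropy condition).** Let $\sigma=1$. For all $N$ and $\epsilon$,

$$
\Psi_p(\delta)\ \lesssim_p\ \sup_{K\in\mathcal K_p}\rho_*^2\ \le\ \sup_{K\in\mathcal K_p}\tau_*^2\ \lesssim\ \Psi_p(\bar\delta).
$$

For $\epsilon=0$ the two sides agree up to constants. If also $p<2$, the test of Theorem 3.8 attains them. The worst-case squared estimation rate over $\mathcal K_p$ is $s^{4/(2+p)}+\delta^2$ for every $p$, so the transition occurs exactly at $p=2$.

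Eliminating $H$ from (2) gives inequalities that need no assumption on the entropy.

**Corollary 3.10 (Universal comparisons).** If $D\ge\delta$, then

$$
\frac{\eta_*}{\delta}\lesssim\Big(\frac{\rho_*}{\delta}\Big)^2,\qquad \frac{\tau_*}{\delta}\lesssim\Big(\frac{\max\{\rho_*,\bar\delta\}}{\delta}\Big)^{3/2}.
$$

Large Euclidean balls show that the exponent $2$ is optimal. The exponent $3/2$ is optimal as well.

**Theorem 3.11 (Tolerance can close the gap).** Let $\epsilon=0$. For every sufficiently large $h$ there is a symmetric polytope for which

$$
\rho_*\asymp s\,h^{1/3},\qquad \tau_*\asymp\eta_*\asymp s\,h^{1/2}.
$$

## 4 Extension to Other Norms and Other Models

In the lower bound, the Euclidean norm is needed only to measure the statistical distance between the points.

**Theorem 4.1 (Arbitrary norms).** Let $|||\cdot|||$ be any norm. Suppose that $K$ contains $M\ge4$ points that lie in a Euclidean ball of radius $R$ and have pairwise $|||\cdot|||$-distances at least $2\rho$. If

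$$
R^2\le\frac{\delta s\sqrt{\log M}}{40},
$$

then some $\mu_0\in K$ is not distinguishable from $\{\mu\in K:|||\mu-\mu_0|||\ge\rho\}$.

There is also a version for general distributions. Consider $N$ independent samples from a distribution on a Polish space, with the same adversary.

**Theorem 4.2 (A Fano inequality for testing).** Let $P_1,\dots,P_M$, with $M\ge16$, be at pairwise distance at least $2\rho$ in some metric on distributions. Suppose that $\mathrm{KL}(P_i\|Q)\le\kappa$ for all $i$ and some $Q$. If

$$
N\kappa\le\frac{(1+\epsilon\sqrt N)\sqrt{\log M}}{20},
$$

then some mixture $P_0$ of the $P_i$ is not distinguishable from the set of those $P_i$ at distance at least $\rho$ from $P_0$.

Under the same hypotheses, Fano's inequality shows that estimation needs $N\gtrsim\kappa^{-1}\log M$. For a convex family of distributions, every such estimation bound therefore yields a lower bound of order $\kappa^{-1}\sqrt{\log M}$ for goodness-of-fit testing. When $\epsilon\gtrsim\sqrt\kappa$, testing needs the full $\kappa^{-1}\log M$ samples, up to a constant.

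## 5 Discussion

### 5.1 The Origin as a Least Favorable Null

Let $K=-K$ and $\mu_0\in K$. Replace each $X_i$ by $(X_i-\mu_0)/2+(\sqrt3/2)\sigma Z_i$, with fresh standard Gaussian vectors $Z_i$. The clean samples now have mean $(\mu-\mu_0)/2\in K$ and the original covariance, and the number of corruptions is unchanged. Hence

$$
\tau(0,0)\le\rho_*\le2\,\tau(0,0).
$$

Without symmetry, the supremum over $\mu_0$ is necessary, because testing at the apex of a cone can be much easier (Wei et al., 2019).

### 5.2 Testing-Estimation Relationship

The results identify three ways in which the gap can disappear.

- **Contamination.** Once $\sigma\epsilon\gtrsim\eta$, Corollary 3.10 gives $\rho_*\gtrsim\eta_*$ for every convex set with $D\ge\delta$.
- **Large entropy.** For $p\ge2$, Theorem 3.9 gives sets with no gap even for clean data and a point null.
- **Tolerance.** Theorem 3.11 gives sets with a polynomial gap for every point null and no gap for a tolerant null.

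For $p<2$, only contamination can close the gap. Let $\sigma=1$, and let $K\in\mathcal K_p$ have $\eta\asymp N^{-1/(2+p)}$. If $\bar\delta\le\eta$, then

$$
\frac{\delta}{\eta}\ \lesssim\ \frac{\rho_*^2}{\eta_*^2}\ \le\ \frac{\tau_*^2}{\eta_*^2}\ \lesssim_p\ \Big(\frac{\bar\delta}{\eta}\Big)^{1-p/2}.
$$

For example, Jia and Polyanskiy (2025) consider the set $\{\sum_i i|\theta_i|\le1\}$. Up to logarithms, estimation to accuracy $\rho$ needs $\rho^{-8/3}$ samples and testing needs $\rho^{-12/5}$. The first exponent corresponds to $p=2/3$. Theorem 3.9 shows that the second is the largest possible for that entropy.

### 5.3 Open Problems and Future Work

The bounds (2) do not locate the rate of an individual set within the possible range. No function of the entropy alone can do so, and it would be useful to find a finer invariant that determines $\tau_*$. We have not removed the factor $\sqrt{\log(1/\epsilon)}$ from Theorem 3.4. Our efficient test covers clean data only, and the hardness of robust sparse mean estimation (Brennan and Bresler, 2020) suggests that contamination causes a real computational loss for some sets. Finally, an analogue of Theorem 3.4 for convex classes of densities remains open.

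## A Theoretical and Polynomial-Time Algorithms

### A.1 Theoretical Algorithm

1. Let $A$ and $B$ be the images of the two hypotheses in (1) under $\mu\mapsto(\mu-\mu_0)/(\sqrt2s)$. Take $G$ and $g$ from Lemma 3.6.
2. For $S\subset\{1,\dots,N\}$ with $|S|\ge(1-2\epsilon)N$, let $\bar X_S$ be the mean of the samples in $S$, and put
$$
G_S=\mathbb E_{Z'}\,G\bigg(\frac{\bar X_S-\mu_0}{\sqrt2\,s}+\sqrt{1-\frac{N}{2|S|}}\;Z'\bigg).
$$
3. Compute
$$
\hat g=\max_{|S|\ge(1-\epsilon)N}\ \ \min_{S'\subset S,\ |S'|\ge(1-2\epsilon)N}G_{S'}.
$$
4. Reject if $\hat g>(\max_Ag+\min_Bg)/2$.

### A.2 Polynomial-Time Algorithm

1. Put $L=(K-K)/s$ and $t=1+w(s)/s$. The width can be approximated by simulation.
2. Define
$$
F_t(x)=\max_{v\in tL}\Big\{\langle v,x\rangle-\tfrac12\|v\|^2\Big\}.
$$
The maximizer is the projection of $x$ onto $tL$.
3. Draw $Z'$, and with $\bar X$ the sample mean put
$$
\hat Q=2s^2\Big\{F_t\Big(\frac{\bar X-\mu_0}{s}\Big)-F_t(Z')\Big\}.
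$$
4. Reject if $\hat Q>(\rho_0+\tau/2)^2$.

## B Some Basic Facts and Useful Lemmas

We use Pinsker's inequality, Gaussian concentration, the Gaussian Poincaré inequality, Dudley's bound, Kantorovich duality and Sion's minimax theorem in their usual forms. We also use the following results.

**(F1)** (Marton, 1986.) If $Q$ is a product of $N$ probability measures, then any $P$ can be coupled with $Q$ so that the Hamming distance satisfies $\mathbb E\,d_H\le\sqrt{N\,\mathrm{KL}(P\|Q)/2}$.

**(F2)** (Talagrand, 1996.) $W_2^2(P,\gamma)\le2\,\mathrm{KL}(P\|\gamma)$.

**(F3)** (Guo et al., 2005.) For a bounded random vector $W$ independent of $Z$, and for $u>0$,

$$
\frac{d}{du}I(W;uW+Z)=u\,\mathbb E\big\|W-\mathbb E[W\mid uW+Z]\big\|^2.
$$

**(F4)** (Schütt, 1984.) Let $1\le q<2$ and $1/p=1/q-1/2$. For $x\ge m^{-1/p}$, the set $B_q^m$ can be covered by $\exp\{C_q\,x^{-p}\log(emx^p)\}$ Euclidean balls of radius $x$.

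**(F5)** (Raskutti et al., 2010, Theorem 1.) Let $\mathbf G$ be an $m\times n$ matrix with independent standard Gaussian entries. With probability at least $1-Ce^{-cm}$, for all $\lambda\in\mathbb R^n$,

$$
\frac{\|\mathbf G\lambda\|}{\sqrt m}\ge\frac{\|\lambda\|}{4}-9\sqrt{\frac{\log n}{m}}\,\|\lambda\|_1.
$$

**Lemma B.1.** Let $P_0$ be a null distribution. Let $\pi$ be a finitely supported prior that gives mass at least $1/2$ to the alternative, and put $\bar P=\int P^{\otimes N}d\pi(P)$. The hypotheses are not distinguishable if

$$
\mathrm{KL}(\bar P\,\|\,P_0^{\otimes N})\le\frac{(1+\epsilon\sqrt N)^2}{200}.
$$

In the Gaussian model it suffices that, for independent $\mu,\mu'\sim\pi$,

$$
\log\mathbb E\exp\frac{\langle\mu-\mu_0,\mu'-\mu_0\rangle}{s^2}\le\frac{\delta^2}{200s^2}. \tag{3}
$$

*Proof.* There is a coupling of $\mathbf X\sim P_0^{\otimes N}$ and $\mathbf X'\sim\bar P$ with $\mathbb P(d_H>\epsilon N)\le1/10$. If $\epsilon\sqrt N\le1$, the divergence is at most $1/50$, and this follows from Pinsker's inequality. Otherwise the divergence is at most $N\epsilon^2/50$, and it follows from (F1) and Markov's inequality.

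Under the null, let the adversary replace $\mathbf X$ by $\mathbf X'$ whenever $d_H\le\epsilon N$. A test of level $1/10$ then rejects $\mathbf X'$ with probability at most $2/10$. A test with power $9/10$ on the alternative rejects $\mathbf X'$ with probability at least $9/20$. No test can do both.

The left side of (3) equals $\log(1+\chi^2(\bar P\|P_0^{\otimes N}))$, which bounds the divergence. Finally, $\delta/s=1+\epsilon\sqrt N$. ∎

The next lemma is the usual Le Cam–Birgé bound.

**Lemma B.2.** If $t^2r^2\ge H_L(r)+1$, then $\mathcal R(t)\le Ct^2r^2$.

*Proof.* Put $u=tr$ and $h=H_L(r)$. Then $H_{tL}(u')\le h$ for all $u'\ge u$. Let $\mathcal S$ be a maximal $u$-separated subset of $tL$.

For $x\in tL$, the set $tL\cap B(x,4^{j+1}u)$ is covered by at most $e^h$ balls of radius $4^ju$ centered in $tL$. By induction, $|\mathcal S\cap B(x,4^ju)|\le e^{jh}$ for all $j\ge1$.

Fix $v\in tL$, and choose $v'\in\mathcal S$ with $\|v-v'\|\le u$. Let $\hat v$ be the point of $\mathcal S$ nearest to $v+Z$. If $x\in\mathcal S$ and $\Delta=\|x-v'\|\ge4u$, then $\hat v=x$ implies

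$$
\Big\langle Z,\frac{x-v'}{\Delta}\Big\rangle\ge\frac\Delta2-u\ge\frac\Delta4.
$$

This event has probability at most $e^{-\Delta^2/32}$. Since $u^2\ge h+1$, for $j\ge2$ we get

$$
\mathbb P\big(4^ju<\|\hat v-v'\|\le4^{j+1}u\big)\le e^{(j+1)h-16^ju^2/32}\le e^{-16^j/64}.
$$

Hence $\mathbb E\|\hat v-v\|^2\le Cu^2$ for every $v\in tL$. This bounds every Bayes risk. ∎

## C Deferred Proofs of the Lemmas and Main Theorems

### C.1 Proofs of Lemma 3.1 and Theorems 4.1 and 3.2

*Proof of Lemma 3.1.* Translate so that $\|\theta_i\|\le R$ for all $i$. Put

$$
\Lambda(y)=\log\Big(\frac1M\sum_ie^{\langle y,\theta_i\rangle}\Big),\qquad v=\frac{4R^2}{\log M}.
$$

Since $\Lambda(y)\le R\|y\|$, the function $\Lambda(y)-v\|y\|^2/2$ has a global maximizer $y_*$. Let $\nu_i$ be proportional to $e^{\langle y_*,\theta_i\rangle}$.

The first-order condition is $m=\nabla\Lambda(y_*)=vy_*$. Thus $\|y_*\|\le R/v$, and $\nu_i\le e^{2R^2/v}/M=M^{-1/2}$. Global maximality gives

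$$
\log\sum_i\nu_ie^{\langle u,\theta_i\rangle}=\Lambda(y_*+u)-\Lambda(y_*)\le\langle m,u\rangle+\frac v2\|u\|^2.\qquad∎
$$

*Proof of Theorem 4.1.* Apply Lemma 3.1 to the given points and set $\mu_0=m\in K$. At most one of the points is at $|||\cdot|||$-distance less than $\rho$ from $m$. Hence $\nu$ gives mass at least $1-M^{-1/2}\ge1/2$ to the alternative.

Let $\mu,\mu'\sim\nu$ be independent. Condition on $\mu'$ and use $\|\mu'-m\|\le2R$ to obtain

$$
\log\mathbb E\exp\frac{\langle\mu-m,\mu'-m\rangle}{s^2}\le\frac{8R^4}{s^4\log M}\le\frac{\delta^2}{200s^2}.
$$

Lemma B.1 completes the proof. ∎

*Proof of Theorem 3.2.* By convexity, $K$ contains two points at distance $a=\min(D,\delta/10)$. The divergence between the corresponding samples is $a^2/(2s^2)\le\delta^2/(200s^2)$. Lemma B.1 gives $\rho_*\ge a$.

Next let $0<r<r_-$, so that $r^2\le\delta s\sqrt{H(r)}$. Put $r'=r/26$ and $M=e^{H(r')}$. Since $H(r)>0$, the set $K$ contains a segment of length $26r'$, and so $M\ge4$. There are $M$ points of $K$ that are $r'$-separated and lie in a ball of radius $R=4r'$. Moreover,

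$$
R^2\le\frac{r^2}{40}\le\frac{\delta s\sqrt{\log M}}{40}.
$$

Theorem 4.1 gives $\rho_*\ge r'/2$. Let $r$ increase to $r_-$. ∎

### C.2 Proof of Lemma 3.5

**Step I: the capacity increment is small.** Let $W$ be a random vector in $L$. For $t-1\le u\le t$ we have $uL\subset tL$, so (F3) gives

$$
\frac{d}{du}I(W;uW+Z)\le\frac{\mathcal R(t)}{u}.
$$

Integrating and taking the supremum over $W$ yields

$$
\mathcal I(t)-\mathcal I(t-1)\le\frac{\mathcal R(t)}{t-1}. \tag{4}
$$

**Step II: add the decoy.** By gluing, construct pairs $(\theta_j,Z_j)\sim\pi_j\otimes\gamma$, for $j=0,1$, on one probability space, so that the vectors $T_j=\theta_j+Z_j$ are optimally coupled for $W_2$.

Fix $\zeta>0$. Take $U\in(t-1)L$, independent of all these variables, with $I(U;U+Z)\ge\mathcal I(t-1)-\zeta$. Put

$$
\bar U=U-\mathbb EU,\qquad V_j=\bar U+\theta_j,\qquad Y_j=V_j+Z_j,\qquad I_j=I(V_j;Y_j).
$$

By convexity, $V_j$ lies in a fixed translate of $tL$. Hence $I_1\le\mathcal I(t)$. Adding the independent vector $\theta_0$ cannot decrease differential entropy, so $I_0\ge I(U;U+Z)$. By (4),

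$$
I_1-I_0\le\frac{\mathcal R(t)}{t-1}+\zeta. \tag{5}
$$

**Step III: split the energy.** The log density of $Y_j$ with respect to $\gamma$ is the convex function

$$
\ell_j(y)=\log\mathbb E\exp\big(\langle y,V_j\rangle-\tfrac12\|V_j\|^2\big).
$$

By the definition of mutual information,

$$
I_j=\mathbb E\big[\langle Y_j,V_j\rangle-\tfrac12\|V_j\|^2-\ell_j(Y_j)\big]=\tfrac12\mathbb E\|V_j\|^2-\mathbb E\ell_j(Y_j).
$$

Since $\mathbb E\|V_j\|^2=\mathbb E\|\bar U\|^2+n_j^2$, it follows that

$$
\tfrac12(n_1^2-n_0^2)=I_1-I_0+\mathbb E\ell_1(Y_1)-\mathbb E\ell_0(Y_0). \tag{6}
$$

**Step IV: use convexity.** Relative entropy is nonnegative, so $\mathbb E\ell_0(Y_0)\ge\mathbb E\ell_1(Y_0)$. The function $\ell_1$ is convex and $Y_1-Y_0=T_1-T_0$. Therefore

$$
\mathbb E\ell_1(Y_1)-\mathbb E\ell_0(Y_0)\le\mathbb E\langle\nabla\ell_1(Y_1),\,T_1-T_0\rangle.
$$

Now $\nabla\ell_1(Y_1)=\mathbb E[V_1\mid Y_1]=\bar U+\theta_1+e$, where $\mathbb E\|e\|^2\le\mathcal R(t)$. The term $\bar U$ contributes zero, because it is centered and independent of $T_1-T_0$. By Cauchy–Schwarz, the other two terms contribute at most

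$$
\big(n_1+\sqrt{\mathcal R(t)}\big)\,W_2(\pi_0*\gamma,\pi_1*\gamma).
$$

Insert this bound and (5) into (6), and let $\zeta\to0$. ∎

### C.3 Proof of Lemma 3.6

Fix priors $\pi_0,\pi_1$ and put $w_1=W_1(\pi_0*\gamma,\pi_1*\gamma)$. Construct $(\theta_j,Z_j)\sim\pi_j\otimes\gamma$ so that the vectors $T_j=\theta_j+Z_j$ are optimally coupled for $W_1$. The event $E=\{\|T_1-T_0\|\le2w_1\}$ has probability at least $1/2$.

Given $E$, the law of $(\theta_j,Z_j)$ has relative entropy at most $\log2$ with respect to $\pi_j\otimes\gamma$. Let $\pi_j'$ be the law of $\theta_j$ given $E$. The chain rule gives

$$
\int\mathrm{KL}\big(\mathrm{Law}(Z_j\mid\theta_j=\theta,E)\,\big\|\,\gamma\big)\,d\pi'_j(\theta)\le\log2.
$$

Apply (F2) for each $\theta$ and mix the resulting couplings. This shows that

$$
W_2\big(\mathrm{Law}(T_j\mid E),\ \pi_j'*\gamma\big)\le\sqrt{2\log2}.
$$

The priors $\pi_0'$ and $\pi_1'$ are still supported on $A$ and $B$. By the triangle inequality, $w\le2w_1+2\sqrt{2\log2}$. Hence $w_1\ge(w-3)/2$ for every pair of priors.

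The $1$-Lipschitz functions that vanish at the origin form a convex set, compact under locally uniform convergence. The pairing $\int G\,d(\pi_1*\gamma-\pi_0*\gamma)$ is affine and continuous in $G$, and affine and weakly continuous in $(\pi_0,\pi_1)$. By Kantorovich duality and Sion's theorem, one function $G$ makes the pairing at least $(w-3)/2$ for all pairs of priors. Taking point masses proves the lemma. ∎

### C.4 Proof of Lemma 3.7

We use the statistic of Appendix A.1. Put $\theta=(\mu-\mu_0)/(\sqrt2s)$, and first compute every $G_S$ on the clean data.

The variable $G_{\{1,\dots,N\}}$ has mean $g(\theta)$. It is a $1$-Lipschitz function of the vector $(\bar X-\mu_0)/(\sqrt2s)\sim\mathcal N(\theta,I/2)$. It therefore lies within $C$ of $g(\theta)$ with probability at least $19/20$. This settles the case $\epsilon=0$.

Let $|S|\ge(1-2\epsilon)N$, so that $|S|\ge N/2$. The vector $\xi_S=(\bar X_S-\bar X)/(\sqrt2s)$ is centered, Gaussian and independent of $\bar X$. Its covariance is

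$$
\Big(\frac{N}{2|S|}-\frac12\Big)I\preceq2\epsilon I.
$$

Adding variances shows that $\mathbb E[G_S\mid\bar X]=G_{\{1,\dots,N\}}$. Given $\bar X$, the variable $G_S$ is a $1$-Lipschitz function of $\xi_S$. Hence

$$
\mathbb P\big(|G_S-G_{\{1,\dots,N\}}|>u\big)\le2e^{-u^2/(4\epsilon)}.
$$

There are at most $(e/2\epsilon)^{2\epsilon N}$ such sets $S$. By a union bound, with probability at least $9/10$ all of them satisfy

$$
|G_S-g(\theta)|\le\beta:=C\big(1+\epsilon\sqrt{N\log(1/\epsilon)}\big)=C\bar\delta/s.
$$

On this event, consider the contaminated data. Every $S$ with $|S|\ge(1-\epsilon)N$ contains an uncorrupted subset of size at least $(1-2\epsilon)N$. Thus $\hat g\le g(\theta)+\beta$. Taking $S$ to be the set of uncorrupted indices gives $\hat g\ge g(\theta)-\beta$. ∎

### C.5 Proof of Theorem 3.4

Fix $\mu_0$, $\rho_0$ and $r\ge\bar\delta$. Rescale by putting

$$
L=\frac{K-\mu_0}{\sqrt2s},\qquad u=\frac{r}{\sqrt2s},\qquad a=\frac{\rho_0}{\sqrt2s},\qquad b=\frac{\tau}{\sqrt2s}.
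$$

Then $u\ge1/2$ and $h:=H_L(u)=H_K(r)$. The hypotheses become the compact sets

$$
A=\{\theta\in L:\|\theta\|\le a\},\qquad B=\{\theta\in L:\|\theta\|\ge a+b\}.
$$

We may assume that $B$ is nonempty.

Put $\Xi=u\sqrt h+u^2$ and $t=2+\sqrt{h+1}/u$. Then $tu^2\le4\Xi$, and Lemma B.2 gives

$$
\frac{\mathcal R(t)}{t-1}\le C_1\Xi,\qquad \sqrt{\mathcal R(t)}\le\frac{C_1\Xi}{u}.
$$

Let $\lambda\ge1$ be a constant. Suppose that some priors on $A$ and $B$ satisfy $W_2(\pi_0*\gamma,\pi_1*\gamma)\le\lambda u$. Since $n_0\le a$ and $n_1\ge a+b$, we have $n_1^2-n_0^2\ge n_1b$. Lemma 3.5 then gives

$$
\frac{n_1b}{2}\le\lambda un_1+2C_1\lambda\Xi.
$$

If $b\ge4\lambda u$, this implies $b^2\le n_1b\le8C_1\lambda\Xi$. Since $u^2\le\Xi$, no such priors exist once $b\ge C_2\lambda\sqrt\Xi$.

For such $b$, Lemma 3.6 gives a function $g$ with $\min_Bg-\max_Ag\ge(\lambda u-3)/2$. By Lemma 3.7, $|\hat g-g(\theta)|\le C_3u$ with probability at least $9/10$, where $\theta$ is the rescaled mean. Choose $\lambda=4C_3+7$. Then $(\lambda u-3)/2>2C_3u$, and the test of Appendix A.1 succeeds.

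In the original units, the condition on $b$ is implied by $\tau^2\ge C(rs\sqrt{H(r)}+r^2)$. This does not involve $\mu_0$ or $\rho_0$. Take the infimum over $r\ge\bar\delta$. ∎

### C.6 Proof of Theorem 3.8

Use the notation of Appendix A.2. Put $\theta=(\mu-\mu_0)/s\in L$, so that $(\bar X-\mu_0)/s=\theta+Z$. Since $L$ is convex and symmetric,

$$
(t-1)L\subset tL-\theta\subset(t+1)L.
$$

Substituting $v=\theta+v'$ in the definition of $F_t$ gives

$$
F_{t-1}(Z)\le F_t(\theta+Z)-\tfrac12\|\theta\|^2-\langle\theta,Z\rangle\le F_{t+1}(Z).
$$

The function $t\mapsto F_t(Z)$ is concave and nondecreasing, and it vanishes at zero. Hence

$$
\big|F_t(\theta+Z)-F_t(Z)-\tfrac12\|\theta\|^2-\langle\theta,Z\rangle\big|\le\frac{F_t(Z)}{t}. \tag{7}
$$

Let $W=\max\{\langle v,Z\rangle:v\in L,\ \|v\|\le1\}$. Then $\mathbb EW=t-1$ and $\operatorname{Var}W\le1$. Every $v\in tL$ satisfies $\langle v,Z\rangle\le\max(t,\|v\|)\,W$. Thus $F_t(Z)\le tW+W^2/2$, and $\mathbb EF_t(Z)\le3t^2/2$.

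The gradient of $F_t$ at $Z$ is the projection $\Pi$ of $Z$ onto $tL$. Since $0\in tL$, we have $\langle\Pi,Z\rangle\ge\|\Pi\|^2$, and so $\|\Pi\|^2\le2F_t(Z)$. The Poincaré inequality gives $\operatorname{Var}F_t(Z)\le3t^2$. Hence $\mathbb E|F_t(Z)-F_t(Z')|\le\sqrt6\,t$. Together with (7), this yields

$$
\mathbb E\big|\hat Q/s^2-\|\theta\|^2\big|\le(3+2\sqrt6)\,t+2\|\theta\|\le8t+2\|\theta\|,
$$

which is the first claim.

By Markov's inequality, the error $x=|\hat Q/s^2-\|\theta\|^2|$ is at most $80t+20\|\theta\|$ with probability at least $9/10$. On that event, treating the cases $\|\theta\|\le\sqrt t$ and $\|\theta\|>\sqrt t$ separately,

$$
\Big|\sqrt{\max(\hat Q,0)}/s-\|\theta\|\Big|\le\min\big\{\sqrt x,\ x/\|\theta\|\big\}\le C\sqrt t.
$$

This proves the claim about testing.

Finally, suppose $H(r)\le r^{-p}$. Iterating local coverings shows that $K$ is covered by $\exp\sum_{j\ge0}H(4^jr)\le\exp(C_pr^{-p})$ balls of radius $r$. A bound of the same form holds for $K-K$. For $p<2$, Dudley's bound gives $w(s)\lesssim_p\int_0^sr^{-p/2}\,dr\lesssim_ps^{1-p/2}$. ∎

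### C.7 Proofs of Theorems 3.3 and 3.9

We use a standard sparse prior. Take $l$ disjoint blocks of $b$ coordinates. Independently in each block, put $\pm a$, with a uniform sign, at a uniform position. For two independent draws,

$$
\log\mathbb E\,e^{\langle\mu,\mu'\rangle/s^2}=l\log\Big(1+\frac{\cosh(a^2/s^2)-1}{b}\Big)\le\frac lb\big(\cosh(a^2/s^2)-1\big). \tag{8}
$$

**Lemma C.1.** Suppose $Rs\ge\delta^2$. Put $m=\lceil400R^2/\delta^2\rceil$ and $K_R=RB_1^m\cap B(0,\sqrt{Rs})$. Then $\rho_*^2(K_R)\ge Rs/2$. Moreover, with $\bar r=\max(r,\delta)$,

$$
H_{K_R}(r)\le C\,(R/\bar r)^2\log(e\bar r/\delta).
$$

*Proof.* Put $l=\lfloor R/s\rfloor$. The hypothesis and $\delta\ge s$ give $1\le l\le m$ and $R\ge\delta$. Use the sparse prior with $a=s$ and $b=\lfloor m/l\rfloor$. It is supported on $K_R$, and $\|\mu\|^2=ls^2\ge Rs/2$. The right side of (8) is at most $2l^2/m\le\delta^2/(200s^2)$. Lemma B.1 gives the first claim.

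For $r\le\delta$, use $H\le m\log9$. For $r>\delta$, apply (F4) with $q=1$ and $x=r/(2R)$, noting that a ball of radius $r/2$ contains at most one point of an $r$-separated set. ∎

*Proof of Theorem 3.3.* Put $\Lambda=\log(e\Gamma/\delta^2)\ge1$ and $R=c\,\Gamma/(s\sqrt\Lambda)$, where $c\le1/8$ is a small constant. If $Rs<\delta^2$, take $K'=K$ and use $\rho_*\ge\delta/10$.

Otherwise $\Gamma\ge8\delta^2$, and we take $K'=K_R$. Lemma C.1 gives the required bound on $\rho_*(K')$. The diameter of $K'$ is at most $\sqrt{\Gamma/2}$, so only $r<\sqrt{\Gamma/2}$ needs to be checked. For such $r$ we have $\bar r^2\le\Gamma/2$, and the definition of $\Gamma$ gives

$$
H_K(r)\ge H_K(\bar r)\ge\Big(\frac{\Gamma}{2s\bar r}\Big)^2.
$$

Lemma C.1 gives $H_{K'}(r)\le Cc^2(\Gamma/s\bar r)^2$, which is smaller when $c$ is small enough. ∎

*Proof of Theorem 3.9.* The upper bound follows from Theorem 3.4. Take $r=\bar\delta$ when $p<2$, and $r=\max(\bar\delta,s^{2/(2+p)})$ when $p\ge2$.

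For the lower bound, a segment of small length $c_p$ belongs to $\mathcal K_p$. Since $\delta\le5/4$, Theorem 3.2 gives $\sup_{\mathcal K_p}\rho_*^2\gtrsim_p\delta^2$. It remains to obtain the other term of $\Psi_p(\delta)$.

**Case $p<2$.** Put $R=c_p\delta^{1-p/2}$. If $Rs<\delta^2$, the segment already gives the result. Otherwise Lemma C.1 gives

$$
H_{K_R}(r)\le Cc_p^2\,\bar r^{-p}\,(\delta/\bar r)^{2-p}\log(e\bar r/\delta)\le r^{-p}
$$

for small $c_p$. Thus $K_R\in\mathcal K_p$, and $\rho_*^2(K_R)\gtrsim_p s\delta^{1-p/2}$.

**Case $p\ge2$.** Let $1/q=1/p+1/2$, so that $1\le q<2$. For an integer $l\ge1$, put

$$
b=400l^2,\qquad m=lb,\qquad a=s\sqrt{\log(2l)},\qquad R=c_p(\log em)^{-1/p},
$$

and let $K=RB_q^m$. By (F4) and the bound $H\le m\log9$, we have $H(r)\le C_p(R/r)^p\log(em)$ for all $r$. Thus $K\in\mathcal K_p$ for small $c_p$.

The right side of (8) is at most $2l^2/b=1/200$, so (3) holds. The sparse prior lies in $K$ when $l^{1/q}a\le R$, which holds if

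$$
\big(l\log(2l)\big)^{1/p+1/2}s\le c_p'.
$$

If this fails for $l=1$, then $s\gtrsim_p1$ and the segment gives the result. Otherwise take the largest admissible $l$. Lemma B.1 gives

$$
\rho_*^2\ge la^2=s^2\,l\log(2l)\gtrsim_ps^{4/(2+p)}.\qquad∎
$$

### C.8 Proof of Corollary 3.10

If $\eta\le\delta$, the first inequality follows from $\rho_*\ge\delta/10$. Suppose $\eta>\delta$. By monotonicity, $H(r)\ge\eta^2/s^2$ for every $r<\eta$. Hence every $r<\sqrt{\delta\eta}$ satisfies $r^2\le\delta s\sqrt{H(r)}$. Thus $r_-^2\ge\delta\eta$, and Theorem 3.2 gives the first inequality.

For the second, put $r=53\max(\rho_*,\bar\delta)$. By Theorem 3.2 we have $r>r_-$, so $s\sqrt{H(r)}<r^2/\delta$. Since $r\ge\bar\delta\ge\delta$, Theorem 3.4 gives $\tau_*^2\lesssim r^3/\delta+r^2\le2r^3/\delta$. ∎

### C.9 Proof of Theorem 3.11

By sufficiency and scaling, we may take $N=\sigma=1$. Put $m=\lceil h^{4/3}\rceil$ and $M=\lceil e^{11h}\rceil$. Let $b_1,\dots,b_{2M}$ be independent $\mathcal N(0,(h/m)I_m)$ vectors, and let $e_1,\dots,e_M$ be the standard basis of $\mathbb R^M$. In $\mathbb R^M\times\mathbb R^m$, define

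$$
v_i=(3\sqrt h\,e_i,\ b_i),\qquad w_i=(0,\ b_{M+i}),\qquad K=\operatorname{conv}\{\pm v_i,\pm w_i:\ i\le M\}.
$$

Each of the following three statements holds with probability tending to one as $h\to\infty$.

**Step I: the norms are separated.** We have $\mathbb P(\max_i\|b_i\|>2\sqrt h)\le2Me^{-m/2}\to0$. Outside this event, $\|w_i\|\le2\sqrt h$ and $\|v_i\|\ge3\sqrt h$ for all $i$, and $D\lesssim\sqrt h$.

**Step II: the two families are not distinguishable.** Let $Q=\mathcal N(0,I_M)\otimes\mathcal N(0,(1+h/m)I_m)$, with density $q$. Let $f_i$ be the density of $\mathcal N(v_i,I)$. Averaging over the $b_i$, Gaussian integration gives

$$
\mathbb E\int\frac{f_if_j}{q}=1\quad(i\ne j),\qquad \mathbb E\int\frac{f_i^2}{q}=e^{9h}\Big(1+\frac hm\Big)^m\le e^{10h}.
$$

The uniform mixture of the $f_i$ thus has expected $\chi^2$-divergence at most $e^{-h}$ from $Q$. The same holds for the uniform mixture of the $\mathcal N(w_i,I)$. By Markov's inequality, the total variation distance between the two mixtures is at most $1/10$ with probability tending to one. Together with Step I, this gives $\tau(0,2\sqrt h)\ge\sqrt h$.

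**Step III: point nulls are easier.** Every $\theta=(\theta',\theta'')\in K-K$ is a linear combination of the $v_i$ and $w_i$ whose coefficient vector $\lambda$ has $\|\lambda\|_1\le2$. By (F5),

$$
\|\theta'\|\le3\sqrt h\,\|\lambda\|\le12\|\theta''\|+\frac{Ch}{\sqrt m}\le12\|\theta''\|+Ch^{1/3}.
$$

The $\chi^2$ test on the last $m$ coordinates of $X-\mu_0$ succeeds once $\|\theta''\|\ge Cm^{1/4}$, by Chebyshev's inequality. Since $m^{1/4}\asymp h^{1/3}$, we obtain $\rho_*\lesssim h^{1/3}$.

Fix a realization for which all three statements hold. Then $\sqrt h\le\tau_*\le D\lesssim\sqrt h$, and Corollary 3.10 gives $\rho_*\gtrsim h^{1/3}$. Finally, $\eta_*\le D$, and Theorem 3.4 with $r=2\eta_*$ gives $\tau_*\lesssim\eta_*$. ∎

### C.10 Proof of Theorem 4.2

Put $h=\log M$ and $\lambda=h/(4\kappa)$. Let $u$ be the uniform distribution on $\{1,\dots,M\}$, and write $P_\nu=\sum_i\nu_iP_i$. Let $\nu$ maximize, over the simplex, the continuous function

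$$
J(\nu)=\lambda\,\mathrm{KL}(P_\nu\|Q)-\mathrm{KL}(\nu\|u).
$$

Since $J(\nu)\ge J(u)\ge0$, we have $\mathrm{KL}(\nu\|u)\le\lambda\kappa=h/4$. Data processing gives $\mathrm{KL}(\nu\|u)\ge\nu_ih-\log2$. As $M\ge16$, it follows that $\nu_i\le1/2$ for every $i$. At most one $P_i$ lies at distance less than $\rho$ from $P_0:=P_\nu$. Hence $\nu$ gives mass at least $1/2$ to the alternative.

For $\nu'$ supported on the support of $\nu$,

$$
J(\nu')=\lambda\,\mathrm{KL}(P_{\nu'}\|P_\nu)-\mathrm{KL}(\nu'\|\nu)+\sum_i\nu_i'a_i,
$$

where the numbers $a_i=\lambda\,\mathbb E_{P_i}\log(dP_\nu/dQ)-\log(M\nu_i)$ are finite. Both divergences on the right are $O(\|\nu'-\nu\|^2)$ near $\nu$. Maximality therefore forces the $a_i$ to be equal on the support of $\nu$. The inequality $J(\nu')\le J(\nu)$ now becomes

$$
\mathrm{KL}(P_{\nu'}\|P_\nu)\le\lambda^{-1}\,\mathrm{KL}(\nu'\|\nu). \tag{9}
$$

Draw an index from $\nu$, and then draw $N$ samples from the corresponding $P_i$. Let $\bar P$ be the law of the samples and $\nu^{(j)}$ the posterior after $j$ of them. The quantity $\mathbb E\,\mathrm{KL}(\nu^{(j)}\|\nu)$ is the mutual information between the index and $j$ samples, so it is at most $j\kappa$. By the chain rule and (9),

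$$
\mathrm{KL}(\bar P\|P_\nu^{\otimes N})=\sum_{j=0}^{N-1}\mathbb E\,\mathrm{KL}(P_{\nu^{(j)}}\|P_\nu)\le\frac{N^2\kappa}{2\lambda}=\frac{2N^2\kappa^2}{h}\le\frac{(1+\epsilon\sqrt N)^2}{200}.
$$

Lemma B.1 completes the proof. ∎
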